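# Sharp ergodicity and mixing rates for the Fisher–Snedecor diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power weights $\phi$ for which the Fisher–Snedecor diffusion admits an exponential $\phi$-coupling. For each of them we find the exact order of convergence in the weighted total variation norm and the best exponent in the bound for the $\beta$-mixing coefficient. The rate depends on the weight and may be smaller than the spectral gap. For a given initial distribution, we obtain the asymptotics of both quantities with explicit constants.

## 1. Introduction

The Fisher–Snedecor diffusion is the solution of the equation

$$
dX_t=-\theta(X_t-\kappa)\,dt+\sqrt{2\theta X_t\Big(\frac{X_t}{\beta/2-1}+\frac{\kappa}{\alpha/2}\Big)}\,dW_t,\qquad t\ge0. \tag{1.1}
$$

It is one of the three Kolmogorov–Pearson diffusions with a heavy-tailed invariant distribution, which we denote by $\Pi$. Let $\mu_t$ be the law of $X_t$ when $X_0$ has law $\mu$, and let a weight $\phi$ behave like $x^{-\gamma}$ at zero and like $x^\delta$ at infinity. For $\alpha,\beta>2$ and positive $\gamma<\alpha/2-1$, $\delta<\beta/2$, Kulik and Leonenko [9, Theorem 3.1] proved that an exponential $\phi$-coupling exists. They deduced that

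$$
\|\mu_t-\Pi\|_{\phi}\le Ce^{-ct}\int\phi\,d\mu, \tag{1.2}
$$

with similar bounds for finite-dimensional distributions and for the $\beta$-mixing coefficient. Their exponent $c>0$ comes from a Lyapunov condition and a local minorization, and is not identified. For $\alpha/2-1\le\gamma<\alpha/2$ they estimate time averages only.

We give the sharp form of this theorem. Inequality (1.2) holds with some $c>0$ if and only if $\gamma<\alpha/2$ and $0<\delta<\beta/2$. The supremum of the possible exponents is

$$
c=\begin{cases}\theta,& 1\le\delta\le\beta/2-1,\\[1mm] \theta\,\dfrac{\delta(\beta-2\delta)}{\beta-2},&\text{otherwise.}\end{cases} \tag{1.3}
$$

It is attained unless $\delta=\beta/2-1>1$, in which case the exact order is $(1+t)e^{-\theta t}$. One coupling achieves all these rates, and $\alpha>2$ is not needed. For a fixed $\mu$, we compute the leading term of $\|\mu_t-\Pi\|_\phi$ in all parameter regimes, and the leading term of the mixing coefficient.

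Several earlier results are close to ours. Exponential bounds for the reciprocal gamma diffusion were obtained in [1]. Avram, Leonenko and Šuvak [2] found the spectral representation for (1.1), which gives the $L_2$ spectral gap. Glynn and Wang [6] studied the total variation rate for reflected Brownian motion, another model with continuous spectrum.

The process (1.1) is also a branching diffusion with immigration in a Brownian environment. For processes of this kind, ergodicity was characterized in [7]. Friesen, Jin, Kremer and Rüdiger [5] proved convergence in total variation and a Wasserstein contraction, whose rate for (1.1) is $\theta$. Chen, Fang, Ji and Wang [4] proved exponential ergodicity in a weighted total variation norm under a Lyapunov condition. In the model without immigration, Böinghoff and Hutzenthaler [3] found three subcritical regimes for the survival probability; see [11] for recent results on quasi-stationarity. By coupling, the result of [3] gives an upper bound of the order $r_0(t)$, defined below, for the unweighted distance between the laws issued from two fixed points. To our knowledge, the sharp weighted rates, the full range of weights and the exact asymptotics obtained here are new.

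We use two known tools. The first is the time change of Kurtz [10] (see also [3]), combined with the branching coupling used in [5, 7, 12]. Comparison with the process started at the lowest state is also the idea of [13]. The second is the contour form of the spectral representation, which is familiar from the theory of Jacobi functions [8].

## 2. Preliminaries

Put $a=\alpha/2$ and $b=\beta/2$. The solution of (1.1) can be written as $\varrho X_{\vartheta t}$, where $\varrho=\kappa(\beta-2)/\alpha$, $\vartheta=2\theta/(\beta-2)$, and

$$
dX_t=\big(a-(b-1)X_t\big)\,dt+\sqrt{2X_t(1+X_t)}\,dW_t. \tag{2.1}
$$

Except in Section 4, we work with (2.1) and assume only that $a,b>0$. By the Yamada–Watanabe theorem, (2.1) has a unique nonnegative solution. Its generator is $L=x(1+x)\partial_x^2+(a-(b-1)x)\partial_x$, and its transition probabilities are denoted by $P_t(x,dy)$. The invariant distribution $\Pi$ has density

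$$
\mathfrak p(y)=\mathfrak m(y)/B(a,b),\qquad \mathfrak m(y)=y^{a-1}(1+y)^{-a-b}.
$$

Initial distributions $\mu$ are probability measures on $(0,\infty)$. We write $\mu(f)=\int f\,d\mu$, and $\mu_{t_1,\dots,t_m}$ for the law of $(X_{t_1},\dots,X_{t_m})$. Constants $C$ may change from line to line and do not depend on $t$ or $\mu$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$.

For $\gamma,\delta\ge0$, a *weight of type* $(\gamma,\delta)$ is a measurable function on $(0,\infty)$ with

$$
\phi(x)\asymp x^{-\gamma}+x^\delta,\qquad \lim_{x\to\infty}x^{-\delta}\phi(x)=1.
$$

This class contains the weights of [9]. Such a weight is bounded away from zero, and $\phi(x+u)\le C\phi(x)$ for $0\le u\le1$. For a signed measure $\nu$ on $(0,\infty)^m$, set

$$
\|\nu\|_\phi=\int\big(\phi(x_1)+\dots+\phi(x_m)\big)\,|\nu|(dx).
$$

For $m=1$ and $\phi\equiv1$ we write $\|\nu\|_{\rm var}$.

A *$(\mu,\Pi)$-coupling* is a pair $(Z^1,Z^2)$ of versions of $X$, defined on one probability space, with initial laws $\mu$ and $\Pi$. Consider the metric $D_\phi(x,y)=(\phi(x)+\phi(y))\mathbf 1_{x\ne y}$. In the terminology of [9], $X$ *admits an exponential $\phi$-coupling* if there are $C,c>0$ such that every $\mu$ has a coupling with $ED_\phi(Z^1_t,Z^2_t)\le Ce^{-ct}\mu(\phi)$ for all $t\ge0$.

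By the Markov property, the $\beta$-mixing coefficient equals

$$
\beta^\mu(t)=\frac12\sup_{u\ge0}\int\|P_t(x,\cdot)-\mu_{t+u}\|_{\rm var}\,\mu_u(dx). \tag{2.2}
$$

All rates will be expressed through

$$
\lambda(s)=s(b-s),\qquad h=b/2,\qquad d=h\vee(b-1),\qquad \Lambda=\lambda(d)=\lambda(h\wedge1).
$$

Here $\Lambda$ is the spectral gap. For $0<\delta<b$ define

$$
R_\delta(t)=\begin{cases}e^{-(b-1)t},&1<\delta<b-1,\\ (1+t)e^{-(b-1)t},&1<\delta=b-1,\\ e^{-\lambda(\delta)t},&\text{otherwise.}\end{cases}
$$

Finally, with $F$ denoting the Gauss hypergeometric function, put

$$
\psi_s(x)=F(-s,s-b;a;-x),\qquad Q(s)=\frac{\Gamma(s-b)\Gamma(s+a)}{\Gamma(a)\Gamma(2s-b)},
$$

$$
\Phi_s(x)=(1+x)^{b-s}F\Big(s-b,s+a;2s-b+1;\frac1{1+x}\Big).
$$

Both $\psi_s$ and $\Phi_s$ solve $Lf=-\lambda(s)f$, and $\psi_s=\psi_{b-s}$. The connection formula [14, §15.8] reads

$$
\psi_s=\frac{\Phi_{b-s}}{Q(s)}+\frac{\Phi_s}{Q(b-s)},\qquad 2s-b\notin\mathbb Z. \tag{2.3}
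$$

We abbreviate $\psi=\psi_d$. For $b\ge2$, this is the linear function $\psi(x)=1-(b-1)x/a$.

## 3. Main results

All statements of this section are proved in Section 5.

### 3.1. Distributional properties

The relevant range of weights is

$$
0\le\gamma<a,\qquad 0<\delta<b. \tag{3.1}
$$

**Proposition 3.1.** *Let $\phi$ be a weight of type $(\gamma,\delta)$ satisfying (3.1).*

1. *(Moment bound.) For $x>0$ and $t\ge0$,*
$$P_t\phi(x)\le C\phi\big(x+(t\wedge1)\big).\tag{3.2}$$

2. *(Coupling with the process started at zero.) There are versions $X^x,X^0$ of $X$, started at $x$ and $0$, such that for $x>0$, $t\ge1$ and $0<p\le1$,*
$$ED_\phi(X^x_t,X^0_t)\le CR_\delta(t)(1+x)^\delta,\qquad P(X_t^x\ne X^0_t)\le C_p\,x^pe^{-\lambda(p)t}.\tag{3.3}$$

**Remark 3.1.** For positive $\gamma\ge a-1$, the function $x^{-\gamma}$ violates the Lyapunov condition near zero, because
$$Lx^{-\gamma}=\gamma(\gamma+1-a)x^{-\gamma-1}+\gamma(\gamma+b)x^{-\gamma}.$$
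This is the origin of the restriction in [9]. The bound (3.2) is not affected, since it allows a constant $C>1$.

**Proposition 3.2.** *For $t>0$ and $x\ge0$, the measure $P_t(x,\cdot)$ has the density*

$$
p_t(x,y)=\frac{\mathfrak m(y)}{2\pi i}\int_{\operatorname{Re}s=b+1}e^{-\lambda(s)t}Q(s)\psi_s(x)\Phi_s(y)\,ds,\qquad y>0. \tag{3.4}
$$

This is a form of the spectral representation in [2, 8]. We include a proof that covers all $a,b>0$.

### 3.2. Coupling, convergence rates, and $\beta$-mixing

**Theorem 3.1.** *Let $\phi$ be a weight of type $(\gamma,\delta)$ satisfying (3.1). The following hold for all $\mu$ and $t\ge0$.*

1. *There is a $(\mu,\Pi)$-coupling, not depending on $\phi$ or $t$, such that*
$$ED_\phi(Z^1_t,Z^2_t)\le CR_\delta(t)\int\phi\big(x+(t\wedge1)\big)\mu(dx)\le C'R_\delta(t)\,\mu(\phi).$$

2. *For $m\ge1$ and $0\le t_1<\dots<t_m$, with $C$ independent of these,*
$$\|\mu_{t+t_1,\dots,t+t_m}-\Pi_{t_1,\dots,t_m}\|_\phi\le mCR_\delta(t)\int\phi\big(x+(t\wedge1)\big)\mu(dx).$$

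3. *The mixing coefficient satisfies*
$$\beta^\mu(t)\le Ce^{-\lambda(\delta\wedge h\wedge1)t}\mu(\phi).$$

**Remark 3.2.** For $t\ge1$, statements 1 and 2 require no negative moments of $\mu$. Integrating statement 2 gives

$$
\int_0^\infty\|\mu_{t+t_1,\dots,t+t_m}-\Pi_{t_1,\dots,t_m}\|_\phi\,dt\le mC\mu(\bar\phi),\qquad \bar\phi(x)=\int_0^1\phi(x+u)\,du.
$$

This strengthens Theorem 3.2 of [9]. There the norm stands outside the time integral, and $\bar\phi$ is replaced by a larger weight with exponents $\gamma'>(\gamma-1)\vee0$ and $\delta'>\delta$.

### 3.3. Exact asymptotics and optimality

Define positive constants $k,K_*$ and a function $V$ as follows.

| | $k$ | $K_*$ | $V(x)$ |
|---|---|---|---|
| $b<2$ | $-\Gamma(-h)\Gamma(a+h)/\Gamma(a)$ | $k^2/(2\sqrt\pi)$ | $(1+x)^h\log(e+x)$ |
| $b=2$ | $a$ | $k^2/\sqrt\pi$ | $1+x$ |
| $b>2$ | $\Gamma(a+b-1)/(\Gamma(a)\Gamma(b-2))$ | $ak/(b-1)$ | $1+x$ |

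Let $I_\phi=\int_0^\infty\phi|\psi|\mathfrak m\,dy$. The next table defines a rate $r_\delta(t)$ and a constant $K_\phi>0$, listed in this order.

| | $0\le\delta<d$ | $\delta=d$ | $d<\delta<b$ |
|---|---|---|---|
| $b<2$ | $t^{-3/2}e^{-\Lambda t};\ K_*I_\phi$ | $t^{-1/2}e^{-\Lambda t};\ k/\sqrt\pi$ | $e^{-\lambda(\delta)t};\ \lvert Q(\delta)\rvert$ |
| $b=2$ | $t^{-1/2}e^{-\Lambda t};\ K_*I_\phi$ | $e^{-\Lambda t};\ k$ | $e^{-\lambda(\delta)t};\ \lvert Q(\delta)\rvert$ |
| $b>2$ | $e^{-\Lambda t};\ K_*I_\phi$ | $te^{-\Lambda t};\ (b-2)k$ | $e^{-\lambda(\delta)t};\ \lvert Q(\delta)\rvert$ |

**Theorem 3.2.** *Let $\phi$ be a weight of type $(\gamma,\delta)$ with $0\le\gamma<a$ and $0\le\delta<b$. If $\int(x^\delta+V(x))\,\mu(dx)<\infty$, then*

$$
\lim_{t\to\infty}\frac{\|\mu_t-\Pi\|_\phi}{r_\delta(t)}=K_\phi\,|\mu(\psi_{\delta\vee d})|. \tag{3.5}
$$

When $\mu(\psi_{\delta\vee d})=0$, the theorem says only that the distance is $o(r_\delta(t))$.

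**Theorem 3.3.** *Let $K_1$ be the constant $K_\phi$ for $\phi\equiv1$. If $\mu(V)<\infty$, then*

$$
\lim_{t\to\infty}\frac{\beta^\mu(t)}{r_0(t)}=\frac{K_1}2\,\sup_{u\ge0}\int|\psi-\mu_u(\psi)|\,d\mu_u\in(0,\infty).
$$

*In particular, $\beta^\Pi(t)\sim\frac12K_1\Pi(|\psi|)\,r_0(t)$.*

The last theorem shows that neither the range nor the rates in Theorem 3.1 can be improved.

**Theorem 3.4.** *Let $\phi$ be a weight of type $(\gamma,\delta)$, and put*
$$N_\phi(t)=\sup_{x>0}\frac{\|P_t(x,\cdot)-\Pi\|_\phi}{\phi(x)}.$$

1. *Under (3.1), $N_\phi(t)\asymp R_\delta(t)$ for $t\ge0$.*

2. *Under (3.1), a bound $\beta^\mu(t)\le Ce^{-ct}\mu(\phi)$, valid for all $\mu$ and $t$, exists if and only if $c\le\lambda(\delta\wedge h\wedge1)$.*

3. *If (3.1) fails, then $N_\phi(t)$ does not tend to zero. Hence $X$ admits an exponential $\phi$-coupling if and only if (3.1) holds.*

## 4. Examples

In this section $X$ solves (1.1), so the exponents of Section 3 are multiplied by $\vartheta$. This gives (1.3).

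**Example 4.1 (Dependence on the weight).** Take $\alpha=3$, $\beta=10$ and $\phi(x)=x^{-1}+x^\delta$, a case outside the range of [9, Theorem 3.1]. The order of $N_\phi(t)$ is $e^{-\theta t}$ for $1\le\delta<4$ and $(1+t)e^{-\theta t}$ for $\delta=4$. For both $\delta=1/2$ and $\delta=9/2$ it is $e^{-9\theta t/16}$.

**Example 4.2 (Stationary mixing).** Let $X_0$ have the invariant law. If $\beta>4$, the first two moments of $\Pi$ give $K_*B(a,b)=a(b-2)/(a+b-1)=1/\Pi(\psi^2)$ in the normalization (2.1). Theorem 3.3 then becomes

$$
\beta^\Pi(t)\sim\frac{(E|X_0-\kappa|)^2}{2\operatorname{Var}X_0}\,e^{-\theta t}.
$$

For $\beta=4$ the order is $t^{-1/2}e^{-\theta t}$. For $2<\beta<4$ it is $t^{-3/2}\exp\{-\theta\beta^2t/(8(\beta-2))\}$.

**Example 4.3 (Bias of empirical moments).** Let $-\alpha/2<\upsilon<\beta/2$, and suppose that $\mu$ has a finite moment of some positive order $\delta\ge\upsilon$. Summing statement 2 of Theorem 3.1 over the observation times shows that $n^{-1}\sum_{l=1}^nX_l^\upsilon$ has bias $O(1/n)$. In [9, Example 4.3], the bias is shown to vanish asymptotically for $\upsilon>1-\alpha/2$, under stronger assumptions on $\mu$.

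## 5. Proofs

### 5.1. Proof of Proposition 3.1

Let $\widetilde W$ be a Brownian motion, and set

$$
G_t=e^{\sqrt2\,\widetilde W_t-bt},\qquad \tau_t=\int_0^tG_u^{-1}du,\qquad A_t=G_t\tau_t.
$$

Then $EG_t^p=e^{-\lambda(p)t}$. The variable $S_T=\max_{u,v\le T}G_u/G_v$ has moments of all orders, and

$$
S_T^{-1}\le G_t\le S_T,\qquad tS_T^{-1}\le A_t\le tS_T,\qquad t\le T. \tag{5.1}
$$

**Lemma 5.1.** *Fix $p\ge0$ and $q\in\mathbb R$, and let $M_q(t)=EG_t^pA_t^q$. For $t\ge1$,*

$$
M_q(t)\le Ce^{-\lambda(p)t}\quad(q\le0),\qquad M_q(t)\le C\int_0^te^{-\lambda(p)u-\lambda(p+q)(t-u)}du\quad(q>0).
$$

*Proof.* Let $q\le0$. We have $A_t\ge\int_{t-1}^t(G_t/G_u)\,du$. This integral and $G_t/G_{t-1}$ are jointly independent of $G_{t-1}$, and have the joint law of $A_1$ and $G_1$. Hence $M_q(t)\le M_q(1)\,EG_{t-1}^p$.

Let $q>0$. We apply Itô's formula to $G_t^{p+q}\tau_t^q$. By (5.1) we may take expectations, which gives

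$$
M_q(t)=e^{-\lambda(p+q)(t-1)}M_q(1)+q\int_1^te^{-\lambda(p+q)(t-u)}M_{q-1}(u)\,du. \tag{5.2}
$$

The integral in the statement is at least $C^{-1}e^{-\lambda(p+q)t}$, as its part over $[0,1]$ shows. This takes care of the first term of (5.2). For the second we use induction on $\lceil q\rceil$.

If $q\le1$, or if $\lambda(p+q-1)>\lambda(p)$, then $M_{q-1}(u)\le Ce^{-\lambda(p)u}$ and the claim follows. Otherwise $q>1$ and $\lambda(p+q-1)\le\lambda(p)$, so that $M_{q-1}(u)\le Cue^{-\lambda(p+q-1)u}$. Strict concavity of $\lambda$ then gives $\lambda(p+q)<\lambda(p+q-1)$, and the second term is at most $Ce^{-\lambda(p+q)t}$. ∎

*The construction.* Let $U$ and $Y^x$ be diffusions with generators $y\partial_y^2+a\partial_y$ and $y\partial_y^2$, started at $0$ and $x$. We take $U$, $Y^x$ and $G$ independent. The processes $2U$ and $2Y^x$ are squared Bessel processes. By [15, §XI.1], the sum $U+Y^x$ has the same generator as $U$, and

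$$
Ee^{-vU_\tau}=(1+v\tau)^{-a},\qquad Ee^{-vY^x_\tau}=e^{-xv/(1+v\tau)}. \tag{5.3}
$$

Define

$$
X^0_t=G_tU_{\tau_t},\qquad X^x_t=G_t\big(U_{\tau_t}+Y^x_{\tau_t}\big). \tag{5.4}
$$

The process $(U+Y^x)_{\tau_t}-a\tau_t$ is a continuous local martingale orthogonal to $\widetilde W$, with bracket $2\int_0^tX^x_uG_u^{-2}du$. Also $dG=-(b-1)G\,dt+\sqrt2\,G\,d\widetilde W$. By the product rule, $X^x$ has drift $a-(b-1)X^x$ and quadratic variation density $2X^x(1+X^x)$. Thus $X^x$, and likewise $X^0$, is a weak solution of (2.1).

By (5.3), conditionally on $G$ and for $t>0$,

$$
(X^0_t,\;X^x_t-X^0_t)\overset{d}=A_t(\zeta_a,\zeta'_N),\qquad N\sim\text{Poisson}(w),\quad w=xG_t/A_t. \tag{5.5}
$$

Here $\zeta_a$ and $\zeta'_n$ are gamma variables with shapes $a$ and $n$, $\zeta_0'=0$, and $\zeta_a,(\zeta'_n),N$ are independent. In particular, $P_t(x,\cdot)$ has a density and is weakly continuous in $x\ge0$. Moreover, $X^x_t/x\to G_t$ in law as $x\to\infty$.

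We use the standard Poisson estimates $E(1+N)^r\le C_r(1+w)^r$ for $r\in\mathbb R$, and $EN^\delta=wE(1+N)^{\delta-1}$. The moment of order $r$ of a gamma variable with shape $n$ is $\Gamma(n+r)/\Gamma(n)$. Hence, for $0\le\gamma<a$ and $\delta>0$,

$$
E\big[(\zeta_a+\zeta_N')^{-\gamma}\mid G\big]\le C(1+w)^{-\gamma},\qquad E\big[(\zeta'_N)^\delta\mid G\big]\le Cw(1+w)^{\delta-1}. \tag{5.6}
$$

*Statement 1.* By (5.5) and (5.6), for $\gamma<a$ and any $\delta>0$,

$$
P_t\phi(x)\le CE\big[(A_t+xG_t)^{-\gamma}+(A_t+xG_t)^\delta\big]<\infty. \tag{5.7}
$$

For $t\le1$, (5.1) bounds the right-hand side by $C\phi(x+t)$. For $t\ge1$, we use Lemma 5.1 with $p=0$. Since $\lambda(\delta)>0$ under (3.1), we obtain the bound $C(1+x^\delta)$.

*Statement 2.* We have $P(N\ge1\mid G)\le w\wedge1\le w^p$. Lemma 5.1 with $q=-p$ gives the second inequality in (3.3).

For the first inequality, note that

$$
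\phi(X_t^x)+\phi(X_t^0)\le C\big[(X_t^0)^{-\gamma}+(X_t^0)^\delta+(X^x_t-X_t^0)^\delta\big].
$$

From (5.5), (5.6) and $w\wedge1\le2w(1+w)^{\delta-1}$ we get

$$
E\big[D_\phi(X^x_t,X^0_t)\mid G\big]\le CA_t^{-\gamma}(w\wedge1)+CA_t^\delta\, w(1+w)^{\delta-1}. \tag{5.8}
$$

Put $p=\delta\wedge1$. By Lemma 5.1, the first term has expectation at most $Cx^pe^{-\lambda(p)t}$. The identity
$$\lambda(\delta)-\lambda(1)=(\delta-1)(b-1-\delta)$$
shows that $e^{-\lambda(p)t}\le R_\delta(t)$.

If $\delta\le1$, the second term of (5.8) is at most $C(xG_t)^\delta$, whose expectation is $Cx^\delta R_\delta(t)$. If $\delta>1$, it is at most $C(xG_t)^\delta+CxG_tA_t^{\delta-1}$. In that case $EG_t^\delta\le R_\delta(t)$, and Lemma 5.1 gives

$$
EG_tA_t^{\delta-1}\le C\int_0^te^{-\lambda(1)u-\lambda(\delta)(t-u)}du\le CR_\delta(t).\qquad∎
$$

### 5.2. Proof of Proposition 3.2

On vertical lines, $e^{-\lambda(s)t}$ decays like $e^{-t(\operatorname{Im}s)^2}$. The following crude estimates therefore justify all the contour shifts below.

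**Lemma 5.2.** *Fix $x_0,y_0>0$. In the strip $h-\frac14\le\operatorname{Re}s\le b+2$,*

$$
|\psi_s(x)|\le Ce^{C|s|}\quad(0\le x\le x_0),\qquad |(1+y)^{s-b}\Phi_s(y)-1|\le\frac{Ce^{C|s|}}{1+y}\quad(y\ge y_0),
$$

*and $|Q(s)|^{\pm1}\le Ce^{C|s|}$ for $|\operatorname{Im}s|\ge1$. In particular,*

$$
\mathfrak m(y)\Phi_s(y)=y^{-s-1}+\Delta_s(y),\qquad|\Delta_s(y)|\le Ce^{C|s|}y^{-\operatorname{Re}s-2},\quad y\ge1. \tag{5.9}
$$

*Proof.* The binomial series gives $|(c)_n|/n!\le(1-v)^{-|c|}v^{-n}$ for every $c\in\mathbb C$ and $v\in(0,1)$. Pfaff's transformation gives

$$
\psi_s(x)=(1+x)^sF\big(-s,a+b-s;a;x/(1+x)\big).
$$

We estimate this series termwise, using $n!/(a)_n\le C(1+n)$ and choosing $v^2>x_0/(1+x_0)$. This proves the first bound.

In the strip we have $|s+a+j|/|2s-b+1+j|\le(j+C)/(j+\frac12)$ for $j\ge0$. Hence $|(s+a)_n/(2s-b+1)_n|\le C(1+n)^C$. Estimating the terms with $n\ge1$ in the series for $\Phi_s$, with $v>1/(1+y_0)$, proves the second bound.

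The bound for $Q$ follows from Stirling's formula. Finally, (5.9) follows from $\mathfrak m(y)(1+y)^{b-s}=y^{-s-1}(1+1/y)^{-a-s}$. ∎

By Cauchy's formula, the $s$-derivatives of $\psi_s(x)$, $(1+y)^{s-b}\Phi_s(y)$ and $Q(s)$ are also $O(e^{C|s|})$ on each line $\operatorname{Re}s=\sigma\in[h,b+1]$ that contains no pole of $Q$.

In the half-plane $\operatorname{Re}s\ge h$, the poles of $Q$ are the points $b-n>h$, $n=0,1,\dots$, and they are simple. There is no pole at $h$, because $1/\Gamma(2s-b)$ vanishes there.

Since $Lf=\mathfrak m^{-1}(y(1+y)\mathfrak mf')'$, the expression below does not depend on $y$. Letting $y\to\infty$ and using (2.3), we find

$$
y(1+y)\mathfrak m\,(\psi_s'\Phi_s-\psi_s\Phi_s')=\frac{2s-b}{Q(s)}. \tag{5.10}
$$

By continuity, this holds whenever $\operatorname{Re}s>h$. In particular, $\Phi_s$ is a multiple of $\psi_s$ at the poles just listed.

Let $s>b$ be real, put $z=-\lambda(s)>0$, and take $f\in C_c(0,\infty)$. By (5.10), the function

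$$
u(x)=\frac{Q(s)}{2s-b}\int_0^\infty\psi_s(x\wedge y)\Phi_s(x\vee y)f(y)\mathfrak m(y)\,dy \tag{5.11}
$$

solves $(z-L)u=f$. It is a multiple of $\psi_s$ near zero and of $\Phi_s$ near infinity, so it is bounded and belongs to $C^2[0,\infty)$. Itô's formula gives $u=\int_0^\infty e^{-zt}P_tf\,dt$.

The kernel in (5.11) is symmetric. Hence $\Pi$ is reversible, and $P_t$ is a self-adjoint contraction semigroup on $L_2(\Pi)$. For $\operatorname{Re}s>b$, the point $z=-\lambda(s)$ lies outside $(-\infty,0]$. By analytic continuation, (5.11) represents the resolvent for all such $s$ when tested against $C_c(0,\infty)$.

As $s$ runs along $\operatorname{Re}s=b+1$, the point $z$ traces a parabola around $(-\infty,0]$, and $dz=(2s-b)\,ds$. The spectral theorem gives $P_t=(2\pi i)^{-1}\int e^{zt}(z-L)^{-1}dz$ along this parabola. By Fubini's theorem and continuity in $x$, we obtain (3.4) with $\psi_s(x\wedge y)\Phi_s(x\vee y)$ in the integrand.

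It remains to remove the ordering of $x,y>0$. The function
$$Q(s)\big[\psi_s(x)\Phi_s(y)-\psi_s(y)\Phi_s(x)\big]$$
has no poles in $\operatorname{Re}s\ge h$, by the observation after (5.10). Its integral against $e^{-\lambda(s)t}$ can thus be moved to $\operatorname{Re}s=h$. On this line, (2.3) gives

$$
Q(s)\Phi_s+Q(b-s)\Phi_{b-s}=|Q(s)|^2\psi_s. \tag{5.12}
$$

The integrand is therefore odd in $\operatorname{Im}s$, and the integral vanishes. ∎

### 5.3. Proof of Theorem 3.1

*Statement 1.* Define $Z^1,Z^2$ by (5.4), with common $G$ and $U$, and with two independent $Y$-processes having initial laws $\mu$ and $\Pi$. For $t\ge1$, use

$$
D_\phi(Z^1_t,Z^2_t)\le D_\phi(Z_t^1,X^0_t)+D_\phi(Z^2_t,X^0_t)
$$

and integrate (3.3) against $\mu+\Pi$, noting that $\Pi(\phi)<\infty$. For $t\le1$, use $ED_\phi(Z_t^1,Z_t^2)\le\mu(P_t\phi)+\Pi(\phi)$ and (3.2).

*Statement 2.* Testing against functions $|f|\le\phi$ gives $\|\mu_t-\Pi\|_\phi\le ED_\phi(Z_t^1,Z^2_t)$. The signed measure in the statement is obtained by applying to $\mu_t-\Pi$ the kernel $P_x((X_{t_1},\dots,X_{t_m})\in\cdot)$. By (3.2), its norm is at most

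$$
\sum_{j=1}^m\int P_{t_j}\phi\,d|\mu_t-\Pi|\le mC\|\mu_t-\Pi\|_\phi.
$$

*Statement 3.* Let $p=\delta\wedge h\wedge1$. For $t\ge1$, relations (2.2), (3.3) and (3.2) give

$$
\beta^\mu(t)\le2\sup_u\int P(X^x_t\ne X^0_t)\,\mu_u(dx)\le Ce^{-\lambda(p)t}\sup_u\mu_u(\phi)\le Ce^{-\lambda(p)t}\mu(\phi).
$$

For $t\le1$ it suffices that $\beta^\mu(t)\le1$. ∎

### 5.4. Proof of Theorem 3.2

We begin with a Fourier estimate. Put

$$
H_t[g](u)=\frac1{2\pi}\int_{\mathbb R}e^{-\xi^2t-i\xi u}g(\xi)\,d\xi,\qquad\mathfrak n_t(u)=\frac{e^{-u^2/(4t)}}{\sqrt{4\pi t}}.
$$

Then $H_t[1]=\mathfrak n_t$ and $H_t[\xi]=i\mathfrak n_t'$.

**Lemma 5.3.** *Let $j\ge1$. Suppose that $|g(\xi)|\le M|\xi|^je^{C|\xi|}$ and $|g'(\xi)|\le M|\xi|^{j-1}e^{C|\xi|}$. Then $\|H_t[g]\|_{L_1(\mathbb R)}\le C'Mt^{-j/2}$ for $t\ge1$.*

*Proof.* By scaling, the norm is a constant times the $L_1$ norm of the Fourier transform of $g_t(\eta)=e^{-\eta^2}g(\eta/\sqrt t)$. By the Cauchy–Schwarz inequality and Plancherel's theorem, it is at most $C(\|g_t\|_{L_2}+\|g_t'\|_{L_2})\le C'Mt^{-j/2}$. ∎

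Theorem 3.2 follows from the next lemma by integration against $\mu$ and dominated convergence.

**Lemma 5.4.** *Let $\phi$ be as in Theorem 3.2. There are signed measures $\nu_t$, independent of $x$, with $\|\nu_t\|_\phi\to K_\phi$, such that*

$$
\varepsilon_t(x):=\Big\|\frac{P_t(x,\cdot)-\Pi}{r_\delta(t)}-\psi_{\delta\vee d}(x)\,\nu_t\Big\|_\phi\longrightarrow0
$$

*uniformly for bounded $x$. Moreover,*
$$|\psi_{\delta\vee d}(x)|+\varepsilon_t(x)\le C(x^\delta+V(x)),\qquad x>0,\ t\ge1.$$
*For $\delta<d$, one can take $\nu_t(dy)=K_*\psi(y)\mathfrak m(y)\,dy$.*

*Proof.* Throughout, $t\ge1$.

*Step 1: shifting the contour.* Let $T_\sigma$ denote the right-hand side of (3.4) with integration along $\operatorname{Re}s=\sigma$. At $s=b$ we have $\psi_b=\Phi_b=1$, and $Q$ has residue $1/B(a,b)$. Therefore

$$
p_t(x,y)-\mathfrak p(y)=T_\sigma\qquad\text{for } d<\sigma<b,\text{ and also for }\sigma=h\text{ if }b\le2. \tag{5.13}
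$$

From the definition of $Q$, as $s\to d$,

$$
Q(s)\sim\begin{cases}-2k(s-d),&b<2,\\-2k,&b=2,\\-k/(s-d),&b>2.\end{cases} \tag{5.14}
$$

For $b>2$ we have $\Phi_d=-a\psi/(b-1)$. Crossing the pole at $d$ gives

$$
p_t(x,y)-\mathfrak p(y)=K_*e^{-\Lambda t}\psi(x)\psi(y)\mathfrak m(y)+T_\sigma,\qquad h\vee(b-2)<\sigma<d. \tag{5.15}
$$

Each further pole $b-n>h$, $n\ge2$, contributes a multiple of $e^{-\lambda(n)t}\psi_n(x)\psi_n(y)\mathfrak m(y)$, with $\lambda(n)>\Lambda$. Finally, by (5.12), for every $b$,

$$
T_h=\frac{\mathfrak m(y)e^{-h^2t}}{4\pi}\int_{\mathbb R}e^{-\xi^2t}|Q(h+i\xi)|^2\psi_{h+i\xi}(x)\psi_{h+i\xi}(y)\,d\xi. \tag{5.16}
$$

These formulas imply

$$
\frac{p_t(x,y)-\mathfrak p(y)}{r_0(t)\,\mathfrak m(y)}\longrightarrow K_*\psi(x)\psi(y)\qquad\text{uniformly for bounded }x,y. \tag{5.17}
$$

Indeed, for $b>2$ we have $h^2>\Lambda$, so only the pole at $d$ contributes to the limit. For $b\le2$, substitute $\xi=\eta/\sqrt t$ in (5.16), and use (5.14), Lemma 5.2 and dominated convergence.

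*Step 2: a global bound for $b\le2$.* Put $g_x(\xi)=Q(h+i\xi)\psi_{h+i\xi}(x)$. By (2.3),

$$
g_x(\xi)=\Phi_{h-i\xi}(x)+\frac{Q(h+i\xi)}{Q(h-i\xi)}\,\Phi_{h+i\xi}(x).
$$

The quotient is holomorphic near the real $\xi$-axis, by (5.14). We apply Lemma 5.2 to this formula for $x\ge1$, and to the definition of $g_x$ for $x\le1$. This gives

$$
|g_x^{(j)}(\xi)|\le Ce^{C|\xi|}(1+x)^h\log^j(e+x),\qquad j=0,1.
$$

For $b=2$ it follows that $|g_x(\xi)|\le Ce^{C|\xi|}V(x)$. For $b<2$ we have $g_x(0)=0$, and so

$$
|g_x(\xi)|\le C|\xi|e^{C|\xi|}V(x),\qquad|g_x'(\xi)|\le Ce^{C|\xi|}V(x). \tag{5.18}
$$

The integrand in (5.16) has modulus $e^{-\xi^2t}|g_x(\xi)g_y(\xi)|$. Hence

$$
|p_t(x,y)-\mathfrak p(y)|\le Cr_0(t)V(x)V(y)\mathfrak m(y),\qquad x,y>0,\quad b\le2. \tag{5.19}
$$

*Step 3: convergence for $\delta<d$.* Here $r_\delta=r_0$. By (5.17) and $\gamma<a$, only large values of $y$ need attention.

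If $b\le2$, they are controlled by (5.19), because $\int\phi V\mathfrak m\,dy<\infty$. If $b>2$, choose $\sigma>\delta$ in (5.15). For bounded $x$ and $y\ge1$, Lemma 5.2 gives $|T_\sigma|\le Ce^{-\lambda(\sigma)t}y^{-\sigma-1}$. This is integrable against $\phi$ on $[1,\infty)$, and $\lambda(\sigma)>\Lambda$.

*Step 4: convergence for $\delta\ge d$.* Now $r_0=o(r_\delta)$, so the region $y\le1$ is negligible by (5.17). For $y=e^u\ge1$, put

$$
F_t(x,u)=e^{\lambda(\delta)t}y^{\delta+1}\big(p_t(x,y)-\mathfrak p(y)\big).
$$

We approximate $F_t(x,\cdot)$ in $L_1(0,\infty)$ by a function $\psi_\delta(x)f_t$, uniformly for bounded $x$.

Unless $\delta=d$ and $b>2$, we may take $\sigma=\delta$ in (5.13). Write $g_x(\xi)=Q(\delta+i\xi)\psi_{\delta+i\xi}(x)$, which agrees with Step 2 when $\delta=h$. Then (5.9) gives

$$
\big|F_t(x,u)-H_t[g_x]\big(u-(2\delta-b)t\big)\big|\le Ce^{-u}\int_{\mathbb R}e^{-\xi^2t+C|\xi|}|g_x(\xi)|\,d\xi, \tag{5.20}
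$$

with $C$ independent of $x$. We distinguish three cases.

(i) *Either $\delta>d$, or $\delta=d$ and $b=2$.* Apply Lemma 5.3 with $j=1$ to $g_x-g_x(0)$. Together with (5.20), this gives an error $O(t^{-1/2})$ for

$$
f_t(u)=Q(\delta)\,\mathfrak n_t\big(u-(2\delta-b)t\big).
$$

If $\delta>d$, then $2\delta>b$ and $\int_0^\infty|f_t|\to|Q(\delta)|$. If $\delta=1$ and $b=2$, then $\int_0^\infty|f_t|=|Q(1)|/2=k$.

(ii) *$\delta=d$ and $b<2$.* By (5.14), $g_x(0)=0$ and $g_x'(0)=-2ik\psi(x)$. Apply Lemma 5.3 with $j=2$ to $g_x(\xi)-g_x'(0)\xi$. Together with (5.20), this gives an error $O(t^{-1})$ for $f_t=2k\mathfrak n_t'$. Here

$$
\int_0^\infty|f_t|=2k\,\mathfrak n_t(0)=\frac{k}{\sqrt{\pi t}}.
$$

(iii) *$\delta=d$ and $b>2$.* Start from (5.13) with $d<\sigma<b$, and split the integrand according to (5.9).

In the part containing $\Delta_s$, move the contour to a line $\operatorname{Re}s=\sigma'\in(h\vee(b-2),d)$. The residue contributes $O(e^{-u})$ to $F_t$. The new integral contributes $O(e^{-(1+\sigma'-d)u})$, because $\lambda(\sigma')>\Lambda$. Both terms are $O(1)$ in $L_1(0,\infty)$.

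In the part containing $y^{-s-1}$, write
$$Q(s)\psi_s(x)=-\frac{k\psi(x)}{s-d}+\tilde g_x(s),$$
where $\tilde g_x$ is holomorphic at $d$. The integral of $\tilde g_x$ can be moved to $\operatorname{Re}s=d$, and it is $O(1)$ in $L_1$ as in case (i). For the polar term we use

$$
\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma-d}e^{z^2t-zv}\,\frac{dz}z=\int_v^\infty\mathfrak n_t(v')\,dv',\qquad v=u-(b-2)t.
$$

Thus the error is $O(1)$ for

$$
f_t(u)=-k\int_{u-(b-2)t}^\infty\mathfrak n_t(v)\,dv,\qquad\text{and}\qquad\int_0^\infty|f_t|\sim k(b-2)t.
$$

In all three cases, $\int_0^\infty|f_t|\sim K_\phi e^{\lambda(\delta)t}r_\delta(t)$. Both the error and $\sup|f_t|$ are of smaller order. Define

$$
\nu_t(dy)=\frac{e^{-\lambda(\delta)t}}{r_\delta(t)}\,y^{-\delta-1}f_t(\log y)\,\mathbf 1_{y\ge1}\,dy.
$$

The function $e^{-\delta u}\phi(e^u)$ is bounded on $[0,\infty)$ and tends to $1$. Therefore $\|\nu_t\|_\phi\to K_\phi$, and $\varepsilon_t\to0$ uniformly for bounded $x$.

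*Step 5: domination.* We claim that

$$
\|P_t(x,\cdot)-\Pi\|_\phi\le Cr_\delta(t)\big(x^\delta+V(x)\big),\qquad x>0. \tag{5.21}
$$

There are four cases.

- If $\delta>d$, or if $\delta=d$ and $b\ge2$, then $R_\delta\asymp r_\delta$ for $t\ge1$, and Theorem 3.1 applies.
- If $\delta<d$ and $b>2$, apply Theorem 3.1 to the weight $x^{-\gamma}+x^{\delta\vee1}$.
- If $\delta<d$ and $b\le2$, integrate (5.19).
- If $\delta=d$ and $b<2$, use (5.19) for $y\le1$. For $y\ge1$, use (5.20), (5.18) and Lemma 5.3 with $j=1$ and $M=CV(x)$.

Dividing (5.21) by $r_\delta(t)$ and letting $t\to\infty$ gives $K_\phi|\psi_{\delta\vee d}(x)|\le C(x^\delta+V(x))$. Since $\sup_{t\ge1}\|\nu_t\|_\phi<\infty$, the bound for $\varepsilon_t$ follows. ∎

### 5.5. Proof of Theorem 3.3

Apply Lemma 5.4 with $\phi\equiv1$. The measure $\nu=K_*\psi\mathfrak m\,dy$ does not depend on $t$, and $\|\nu\|_{\rm var}=K_1$. Since $\mu_{t+u}=\int P_t(x',\cdot)\,\mu_u(dx')$,

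$$
\bigg|\frac{\|P_t(x,\cdot)-\mu_{t+u}\|_{\rm var}}{r_0(t)}-K_1|\psi(x)-\mu_u(\psi)|\bigg|\le\varepsilon_t(x)+\mu_u(\varepsilon_t).
$$

By (2.2), the convergence will follow once we show that $\sup_u\mu_u(\varepsilon_t)\to0$.

Fix $p\in(h\wedge1,b)$. By (3.2), $E_x(1+X_u)^p\le C(1+x)^p$ for all $u$. Also,

$$
V(y)\le CV(x)\Big[1+\Big(\frac{1+y}{1+x}\Big)^p\Big].
$$

Hence $P_uV\le CV$, and so $\sup_uP_u\varepsilon_t\le CV$. Furthermore, for every $n$,

$$
\sup_uP_u\varepsilon_t(x)\le\sup_{y\le n}\varepsilon_t(y)+C(1+x)^p\sup_{y>n}\frac{V(y)}{(1+y)^p}.
$$

Letting $t\to\infty$ and then $n\to\infty$ shows that the left-hand side tends to zero. Dominated convergence now gives $\sup_u\mu_u(\varepsilon_t)\to0$.

The limit in the theorem is finite because $|\psi|\le CV$. It is positive because $\mu_1$ has a density and $\psi$ is analytic and nonconstant.

Finally, $\Pi(V)<\infty$. Taking $x$ with $\psi(x)\neq0$ in Lemma 5.4 shows that $\nu$ is a limit of measures of total mass zero. Thus $\Pi(\psi)=0$, which gives the formula for $\beta^\Pi$. ∎

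### 5.6. Proof of Theorem 3.4

*Statement 1.* The upper bound is contained in Theorem 3.1. Recall that $X^x_t/x\to G_t$ in law as $x\to\infty$. By Fatou's lemma, for every $t\ge0$,

$$
N_\phi(t)\ge\liminf_{x\to\infty}\frac{P_t\phi(x)-\Pi(\phi)}{\phi(x)}\ge EG_t^\delta=e^{-\lambda(\delta)t}.
$$

This proves the lower bound on bounded time intervals. It proves it for all $t$ unless $1<\delta\le b-1$. In that remaining case $R_\delta\asymp r_\delta$ for $t\ge1$, and we apply Theorem 3.2 to a point mass at any $x$ with $\psi(x)\ne0$.

*Statement 2.* Sufficiency is contained in Theorem 3.1. If $\delta\ge h\wedge1$, necessity follows from Theorem 3.3 with $\mu=\Pi$.

Suppose that $\delta<p<h\wedge1$. Take $\mu(dx)=px^{-p-1}\mathbf 1_{x\ge1}dx$, for which $\mu(\phi)<\infty$. By (5.3),

$$
\ell_t(x):=E_xe^{-X_t}=E\big[(1+A_t)^{-a}e^{-xv}\big],\qquad v=\frac{G_t}{1+A_t}.
$$

The test function $e^{-y}$ takes values in $[0,1]$. Taking $u=0$ in (2.2) therefore gives

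$$
\beta^\mu(t)\ge\int|\ell_t-\mu(\ell_t)|\,d\mu\ge\iint_{x<x'}\big(\ell_t(x)-\ell_t(x')\big)\,\mu(dx)\mu(dx').
$$

After substituting the formula for $\ell_t$, the integrand under the expectation is nonnegative. We keep only the event $\{G_t\le1\}$, on which $v\le1$, and only the points $x\le2$, $x'\ge3/v$. This yields

$$
\beta^\mu(t)\ge C^{-1}E\big[G_t^p(1+A_t)^{-a-p}\mathbf 1_{G_t\le1}\big].
$$

By time reversal, $(G_t,A_t)$ has the law of $(G_t,\int_0^tG_u\,du)$. By the Cameron–Martin formula, the last expectation equals

$$
e^{-\lambda(p)t}E\Big[\Big(1+\int_0^t\widehat G_u\,du\Big)^{-a-p}\mathbf 1_{\widehat G_t\le1}\Big],\qquad\widehat G_u=e^{\sqrt2\,\widetilde W_u-(b-2p)u}.
$$

Since $2p<b$, almost surely $\widehat G_t\to0$ and $\int_0^\infty\widehat G_u\,du<\infty$. The expectation in this display thus has a positive limit. Hence $c\le\lambda(p)$, and we let $p\downarrow\delta$.

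*Statement 3.* Suppose that $\gamma\ge a$, and fix $x$ with $\psi(x)\ne0$. Since $\psi(0)=1$, (5.17) gives $|p_t(x,y)-\mathfrak p(y)|\ge C^{-1}r_0(t)y^{a-1}$ for small $y$ and large $t$. Hence $N_\phi(t)=\infty$ for large $t$.

If $\gamma<a$ and $\delta\ge b$, then $P_t\phi(x)<\infty$ by (5.7), while $\Pi(\phi)=\infty$. Again $N_\phi(t)=\infty$.

If $\delta=0$, then $\phi(x)\to1$ and $\|P_t(x,\cdot)-\Pi\|_{\rm var}\to2$ as $x\to\infty$. Thus $N_\phi(t)\ge2\inf\phi>0$ for all $t$.

An exponential $\phi$-coupling would give $N_\phi(t)\le Ce^{-ct}$, so none exists in these cases. Under (3.1), one is provided by Theorem 3.1. ∎
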